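\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vrho}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\div}{{\rm div}\,}
\renewcommand{\d}{\partial}
\allowdisplaybreaks

\title{Global solutions to the two-dimensional inviscid zero-Mach number system in endpoint Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small
We study the inviscid, heat-conducting zero-Mach number system in the plane, for data in $L^2\cap B^1_{\infty,1}$. Fanelli and Liao proved that it is locally well-posed, with lifespan at least of order $\log\log(1/\eps)$ when the inhomogeneity has size $\eps$.

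We prove that the solution is \emph{global}, for an arbitrarily large initial velocity, if the inhomogeneity satisfies a scale-invariant smallness condition in $L^1$, or in $L^q$ for $q$ below a threshold in $]1,2[$. The energy and the vorticity then stay uniformly bounded. With no additional integrability, we replace the double logarithm by $\eps^{-\gamma}$, with $\gamma>1$.

For data of any size, we show that a singularity can form only if the velocity itself becomes unbounded. Among data with integrable inhomogeneity, those which generate a bounded global solution form an open set. This set contains all rotation-invariant data, whatever the size of the density variations.
}

\medbreak
\noindent\textbf{Keywords.} {\small Zero-Mach number system; global existence; endpoint Besov spaces; continuation criterion; divergence-free drifts; lifespan.}

\medbreak
\noindent\textbf{Mathematics Subject Classification (2020).} {\small Primary: 35Q35. Secondary: 76B03, 35B44, 35B65.}

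\section{Introduction}

This paper concerns the long-time behaviour of solutions to the \emph{inviscid zero-Mach number system}
\begin{equation}\label{eq:ZM}
\left\{\begin{array}{l}
\d_t\rho+\div(\rho v)=0,\\
\d_t(\rho v)+\div(\rho v\otimes v)+\nabla\Pi=0,\\
\div(v+\kappa\rho^{-1}\nabla\rho)=0,
\end{array}\right.
\qquad (t,x)\in\R^+\times\R^2 .
\end{equation}
The unknowns are the density $\rho>0$, the velocity $v$ and the pressure $\Pi$. The coefficient $\kappa=\kappa(\rho)$ is any smooth positive function. The system is the low Mach number limit of an inviscid gas with heat conduction \cite{A}. It also models a mixture of two ideal incompressible fluids which diffuse into each other \cite{BSV}.

\medbreak
For $\kappa\equiv0$ one obtains the density-dependent Euler equations, studied in Besov spaces in \cite{D,DF}. In the plane, the known lower bounds for the lifespan near a constant density are iterated logarithms \cite{DF,BLMN,P}. Continuation criteria involving first derivatives of the velocity can be found in \cite{F,P}, and singularities have been constructed in the presence of a force \cite{CLM}.

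For the viscous counterpart of \eqref{eq:ZM}, global solutions are known under smallness or structural conditions: see \cite{DL,L,BGZ} and their references. Global regularity also holds for the planar Boussinesq system with diffusion and no viscosity \cite{C,DP}. There the source of vorticity is linear in the density gradient. In \eqref{eq:ZM} it is the product of the density gradient with the acceleration of the fluid, which is quadratic in the velocity.

\medbreak
For \eqref{eq:ZM} itself, local solutions were constructed by Beir\~ao da Veiga, Serapioni and Valli \cite{BSV} in bounded domains, and by Fanelli and Liao \cite{FL0,FL} in the whole space. We use the unknowns of \cite{DL,FL0,FL}. Define functions $a,b,\lambda$ of $\rho$ by
$$a'=\kappa,\qquad b'=-\kappa/\rho,\qquad a(1)=b(1)=0,\qquad\lambda=1/\rho,$$
and put $u=v-\nabla b$ and $\pi=\Pi-\d_ta$. Then \eqref{eq:ZM} becomes
\begin{equation}\label{system}
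\left\{\begin{array}{l}
\d_t\rho+u\cdot\nabla\rho-\Delta a=0,\\
\rho(\d_tu+v\cdot\nabla u)+\nabla\pi=H,\\
\div u=0,
\end{array}\right.
\qquad H:=u\cdot\nabla\nabla a+\d_k(\d_kb\,\nabla a),
\end{equation}
where repeated indices are summed.

The closest earlier work is \cite{FL}. It proves local well-posedness for $\rho_0-1$ and $u_0$ in $L^2\cap B^1_{\infty,1}$. In the plane, it bounds the lifespan from below by a quantity of order $\log\log(1/\|\rho_0-1\|_{B^1_{\infty,1}})$, and leaves global existence as an open problem. We know of no later improvement of this bound.

\medbreak
Here we prove that the lifespan is infinite for small, sufficiently integrable inhomogeneities and for any initial velocity. We also obtain an open set of global solutions with large density variations.

The difficulty is that the density decays only algebraically, while the available bound on the Lipschitz norm of $u$ is exponential already for the Euler equations. The estimates must therefore be closed at the level of bounded vorticity, without a logarithmic loss. Three observations make this possible.
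\begin{itemize}
\item The kinetic energy controls the stream function in $BMO$. The Harnack inequality of Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} thus applies at all large scales. It improves Nash's decay rate $1/t$ to an integrable rate for the local oscillation of $\rho$.
\item The pressure $\pi$ equals $\rho$ times the pressure of the homogeneous Euler equations, up to a remainder which is sublinear in the vorticity.
\item Third derivatives of $\rho$ enter the equation for the potential vorticity only through $\nabla\d_t\rho$. This quantity can be estimated without the Lipschitz norm of $u$, by differentiating the density equation in time.
\end{itemize}
Global existence for \emph{all} large data is not settled here; Remark \ref{rem:limits} states what remains open.

\medbreak
The results are stated in Section \ref{s:results}, and Section \ref{s:tools} collects some tools. Section \ref{s:density} deals with the density equation. The theorems are proved in Section \ref{s:proofs}.

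\section{Main results}\label{s:results}

We fix $\kappa$ and two numbers $0<\rho_*\le1\le\rho^*$, on which all constants may depend. We write
$$\vrho=\rho-1,\qquad\omega=\d_1u^2-\d_2u^1,\qquad B^\sigma=B^\sigma_{\infty,1}(\R^2),\qquad\|\cdot\|_q=\|\cdot\|_{L^q(\R^2)}.$$
A datum $(\rho_0,u_0)$ is called \emph{admissible} if
$$\vrho_0,\,u_0\in L^2\cap B^1,\qquad\rho_*\le\rho_0\le\rho^*,\qquad\div u_0=0.$$
Our starting point is the following local result. The spaces are recalled in Section \ref{s:tools}.

\begin{thm}[{\cite[Theorem 2.1]{FL}}]\label{th:FL}
For every admissible datum there is $T>0$ such that \eqref{system} has a unique solution in the class $E(T)$, defined by $\rho_*\le\rho\le\rho^*$ and
$$\vrho,\,u\in\widetilde C_T(B^1)\cap C([0,T];L^2),\qquad\vrho\in L^1_T(B^3)\cap L^2_T(H^1),\qquad\nabla\pi\in L^1_T(B^1\cap L^2).$$
\end{thm}

We denote by $T^*$ the lifespan of the maximal solution. The system is invariant under
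\begin{equation}\label{scaling}
(\rho,u,\pi)(t,x)\longmapsto(\rho,\mu u,\mu^2\pi)(\mu^2t,\mu x),\qquad\mu>0,
\end{equation}
and so is $\|u_0\|_2$. In the next two theorems, $\Lambda$ is any positive number such that
\begin{equation}\label{Lambda}
\|\omega_0\|_\infty+\|\vrho_0\|_{\dot B^1_{\infty,1}}^2\le\Lambda .
\end{equation}
It scales as the inverse of a time. Note that $\|\vrho_0\|_{\dot B^1_{\infty,1}}\le C\|\vrho_0\|_{B^1}$.

\begin{thm}[Global existence]\label{th:global}
For every $\cE>0$ there is $q_\cE\in\,]1,2[$, with $q_\cE\to2$ as $\cE\to0$, having the following property. For each $q\in[1,q_\cE[$ there is $\eps_0=\eps_0(q,\cE)>0$ such that $T^*=+\infty$ for every admissible datum with
$$\|u_0\|_2\le\cE,\qquad\Lambda^{1/q}\,\|\vrho_0\|_q\le\eps_0 .$$
Moreover, $\|u(t)\|_2+\Lambda^{-1}\|\omega(t)\|_\infty$ is bounded on $\R^+$ by a constant depending only on $\cE$, and
\begin{equation}\label{longtime}
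\nabla\rho\in L^1(\R^+;W^{1,\infty}),\qquad\|u(t)\|_{B^1}\le C'e^{C't},
\end{equation}
where $C'$ depends on the datum.
\end{thm}

In particular, for any admissible $u_0$ and any $\phi\in L^1\cap B^1$, the solution with datum $(1+\eps\phi,u_0)$ is global for small $\eps$. The threshold does not depend on the Lipschitz norm of $u_0$.

For the remaining exponents we obtain a polynomial lifespan.

\begin{thm}[Lifespan]\label{th:life}
Let $\cE>0$, $q\in\,]q_\cE,+\infty]$ and $1/\gamma=1/q_\cE-1/q$. There are $\eps_0,c>0$, depending on $q$ and $\cE$, such that every admissible datum with
$$\|u_0\|_2\le\cE,\qquad\Lambda^{1/2}\|\vrho_0\|_2\le\cE,\qquad\Lambda^{1/q}\|\vrho_0\|_q\le\eps\le\eps_0$$
satisfies $T^*\ge c\,\Lambda^{-1}\eps^{-\gamma}$.
\end{thm}

\begin{rem}
The case $q=\infty$ requires nothing beyond the hypotheses of \cite[Theorem 2.4]{FL}. On any bounded set of admissible data it gives $T^*\ge c\|\vrho_0\|_\infty^{-\gamma}$ for small $\|\vrho_0\|_\infty$, with $\gamma=q_\cE>1$. The double logarithm is thus replaced by a power, and smallness in $B^1$ by smallness in $L^\infty$.
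\end{rem}

The next two results involve no smallness of $\vrho_0$. The continuation criteria of \cite{FL0,FL} ask for bounds on $u$, $\nabla u$, $\nabla\rho$, $\nabla^2\rho$ and $\nabla\pi$. In the plane, the first of these suffices.

\begin{thm}[Continuation criterion]\label{th:cont}
For any admissible datum, if $T^*<+\infty$ then $\limsup_{t\to T^*}\|u(t)\|_\infty=+\infty$.
\end{thm}

Let $\cX$ be the set of admissible data with $\vrho_0\in L^1$, endowed with the distance given by
$$\|(\vrho_0,u_0)\|_\cX=\|\vrho_0\|_{L^1\cap B^1}+\|u_0\|_2+\|\omega_0\|_\infty .$$
Let $\cG\subset\cX$ consist of the data for which $T^*=+\infty$ and $u\in L^\infty(\R^+;L^2\cap L^\infty)$.

\begin{thm}[Large density variations]\label{th:open}
\begin{enumerate}[(i)]
\item Solutions with datum in $\cG$ satisfy $\omega\in L^\infty(\R^+\times\R^2)$ and \eqref{longtime}.
\item $\cG$ contains every datum of $\cX$ with $\rho_0\equiv1$. It also contains every datum of $\cX$ such that $\rho_0(Ox)=\rho_0(x)$ and $u_0(Ox)=Ou_0(x)$ for all $O\in SO(2)$.
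\item $\cG$ is open in $\cX$. More precisely, for $(\bar\rho_0,\bar u_0)\in\cG$ and $M>0$ there is $\eta>0$ such that $\cG$ contains every datum of $\cX$ with
$$\|(\vrho_0,u_0)\|_\cX\le M,\qquad\|\rho_0-\bar\rho_0\|_2+\|u_0-\bar u_0\|_2\le\eta .$$
\end{enumerate}
\end{thm}

\begin{rem}
By \cite[Remark 2.6]{FL}, initial regularity in $B^\sigma_{\infty,r}$ with $\sigma>1$ persists as long as the solution stays in $E(T)$. Our results therefore carry over to these spaces, including the H\"older classes.
\end{rem}

\begin{rem}\label{rem:limits}
The first property in \eqref{longtime} fails for $q=2$. Take $\kappa\equiv1$, $u_0=0$ and $\widehat{\vrho_0}(\xi)=\eps\,{\bf 1}_{|\xi|\le1/2}\,/(|\xi|\log|\xi|^{-1})$. The solution is $u=0$, $\vrho=e^{t\Delta}\vrho_0$, and for large $t$
$$\|\nabla\rho(t)\|_\infty\ge c\sqrt t\,|\Delta\rho(2t,0)|\ge c\,\eps/(t\log t).$$
So the limit $2$ of $q_\cE$ is optimal for Theorem \ref{th:global} as stated. This example does not blow up. We do not know whether $T^*=+\infty$ for small inhomogeneities when $q\ge q_\cE$, nor whether $\cG=\cX$.
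\end{rem}

In the sequel, $C$ and $c$ denote positive constants which may change from line to line. The constants $C_K$, $C_M$, $C_N$ depend also, in a nondecreasing way, on their index, which is at least $1$. \emph{They never depend on the length of the time interval.} We set
$$W=\nabla\rho,\qquad z=\d_t\rho,\qquad s=1/4,$$
and $X\wedge Y=X^1Y^2-X^2Y^1$. Finally, $[f]_\beta$ is the H\"older seminorm of order $\beta\in\,]0,1]$ on $\R^2$.

\section{Some tools from Fourier analysis}\label{s:tools}

We use the Littlewood--Paley theory of \cite[Chapter 2]{BCD}. The dyadic blocks are $(\Delta_j)_{j\ge-1}$, the homogeneous ones are $(\dot\Delta_j)_{j\in\mathbb Z}$, and $S_j=\sum_{k<j}\Delta_k$. Thus
$$\|f\|_{B^\sigma}=\sum_{j\ge-1}2^{j\sigma}\|\Delta_jf\|_\infty,\qquad\|f\|_{\dot B^1_{\infty,1}}=\sum_{j\in\mathbb Z}2^j\|\dot\Delta_jf\|_\infty .$$
The norm of $\widetilde L^\infty_T(B^\sigma)$ is $\sum_j2^{j\sigma}\|\Delta_jf\|_{L^\infty_T(L^\infty)}$, and $\widetilde C_T(B^\sigma)=\widetilde L^\infty_T(B^\sigma)\cap C([0,T];B^\sigma)$.

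For $0<\sigma<\sigma'$ one has $B^0\hookrightarrow L^\infty\hookrightarrow B^{-\sigma}$ and
\begin{gather}
\|f\|_{B^\sigma}\le C\|f\|_\infty^{1-\sigma/\sigma'}\|f\|_{B^{\sigma'}_{\infty,\infty}}^{\sigma/\sigma'},\label{interp}\\
\|fg\|_{B^\sigma}\le C\bigl(\|f\|_\infty\|g\|_{B^\sigma}+\|f\|_{B^\sigma}\|g\|_\infty\bigr),\label{tame}\\
\|fg\|_{B^0}\le C\|f\|_{B^\sigma}\|g\|_{B^0},\qquad\|\nabla f\wedge\nabla g\|_{B^0}\le C\|f\|_{B^1}\|g\|_{B^1}.\label{prod0}
\end{gather}
The product laws follow from Bony's decomposition $fg=T_fg+T_gf+R(f,g)$. For the last one, used in \cite{DF}, one writes the remainder as $\d_1R(f,\d_2g)-\d_2R(f,\d_1g)$. For smooth $F$ and $\rho_*\le\rho\le\rho^*$ we also have \cite[Proposition 3.8]{FL}
\begin{equation}\label{comp}
\|\nabla F(\rho)\|_{B^\sigma}\le C\|\nabla\rho\|_{B^\sigma}\qquad(\sigma\ge0).
\end{equation}
We shall use \eqref{tame} and \eqref{comp} without further mention.

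The first lemma gathers classical bounds for a velocity field and its Euler pressure.

\begin{lemma}\label{l:euler}
Let $u\in L^2\cap B^1$ be divergence-free, $\Omega=1+\|\omega\|_\infty$ and $p=(-\Delta)^{-1}\d_i\d_k(u^iu^k)$. Then
\begin{equation}\label{uinf}
\|u\|_\infty^2\le C\|u\|_2\|\omega\|_\infty .
\end{equation}
If $\|u\|_\infty\le K$, then $\|u\|_{B^\sigma}\le C_K\Omega^\sigma$ for each fixed $\sigma\in\,]0,1[$. If also $\|u\|_2\le K$, then
$$\|p\|_{L^2\cap B^s}\le C_K\Omega^s,\qquad\|\nabla p\|_{B^\sigma}\le C_K\Omega^{1+\sigma}\quad\text{for }\sigma\in\{0,s\}.$$
\end{lemma}

\begin{proof}
We have $\|\dot\Delta_ju\|_\infty\le C\min\{2^j\|u\|_2,\,2^{-j}\|\omega\|_\infty\}$. This gives \eqref{uinf} and, with \eqref{interp}, the bound in $B^\sigma$. Next, $\|\Delta_{-1}p\|_\infty\le C\|p\|_2\le C\|u\|_2\|u\|_\infty$, and $\|\Delta_jp\|_\infty\le C\|\Delta_j(u\otimes u)\|_\infty$ for $j\ge0$. This gives the bound on $p$. Since $\div u=0$,
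$$-\Delta p=2\,T_{\d_ku^i}\d_iu^k+\d_i\d_kR(u^i,u^k).$$
As $0<(1+\sigma)/2<1$, both terms are bounded in $B^{\sigma-1}$ by $C\|u\|_{B^{(1+\sigma)/2}}^2\le C_K\Omega^{1+\sigma}$.
\end{proof}

The next lemma is a variant of the pressure estimates of \cite{D,DF}.

\begin{lemma}\label{l:ell}
Let $\rho_*\le\rho\le\rho^*$ and $\|\vrho\|_{B^1}\le N$. If $\nabla P\in L^2\cap L^\infty$ and $\div(\lambda\nabla P)=\div G$, then
$$\|\nabla P\|_2\le\rho^*\|G\|_2,\qquad\|\nabla P\|_{B^s}\le C_N\|G\|_{L^2\cap B^s}.$$
\end{lemma}

\begin{proof}
The first bound is the energy estimate. From $\Delta P=\div(\rho G)+W\cdot(\lambda\nabla P-G)$ we get
$$\|\nabla P\|_{B^s}\le C\bigl(\|\nabla P\|_2+\|\Delta P\|_{B^{s-1}}\bigr)\le C_N\bigl(\|G\|_{L^2\cap B^s}+\|\nabla P\|_\infty\bigr).$$
Now use $\|\nabla P\|_\infty\le C2^J\|\nabla P\|_2+2^{-Js}\|\nabla P\|_{B^s}$ with $J=J(N)$ large.
\end{proof}

Finally, we need the extension by Fanelli and Liao of an estimate of Vishik \cite{V} and Hmidi--Keraani \cite{HK}.

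\begin{prop}[{\cite[Proposition 4.4]{FL}}]\label{p:transport}
If $\d_tf+v\cdot\nabla f=g$ and $f|_{t=0}=f_0$, then
$$\|f(t)\|_{B^0}\le C\bigl(\|f_0\|_{B^0}+\|g\|_{L^1_t(B^0)}\bigr)\Bigl(1+\int_0^t\bigl(\|\nabla v\|_\infty+\|\div v\|_{B^s}\bigr)\,d\tau\Bigr).$$
\end{prop}

\section{A priori estimates for the density equation}\label{s:density}

In this section $u\in C([0,T];L^2\cap B^1)$ is \emph{any} divergence-free field, and $\omega$ is its curl. The function $\rho$ solves the first equation of \eqref{system} and has the properties required in $E(T)$. We write $\kappa$ for $\kappa(\rho(t,x))$.

\subsection{Decay and H\"older estimates}

The maximum principle gives $\|\vrho(t)\|_\infty\le\|\vrho_0\|_\infty$. The energy identity and Nash's estimate \cite{N} are unaffected by a divergence-free drift (see the introduction of \cite{SSSZ}). They give
\begin{equation}\label{nash}
\|W\|_{L^2_T(L^2)}\le C\|\vrho_0\|_2,\qquad\|\vrho(t)\|_r\le C\,t^{1/r-1/q}\|\vrho_0\|_q\quad(1\le q\le r\le\infty).
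\end{equation}

We use the following result, \cite[Theorem 1.1]{SSSZ}. Consider the equation $\d_tf=\div((\mathsf A+\mathsf D)\nabla f)$, with $\mathsf A$ symmetric, bounded and uniformly elliptic, and $\mathsf D\in L^\infty_t(BMO)$ skew-symmetric. In a cylinder $B(x,R)\times\,]t-R^2,t[$, nonnegative weak solutions which satisfy the local energy inequality obey the parabolic Harnack inequality. The constant depends only on the ellipticity bounds and on the norm of $\mathsf D$ in $L^\infty_t(BMO(B(x,R)))$. As usual, it follows that the oscillation of a bounded solution on the cylinder of radius $r<R$ is at most $C(r/R)^\alpha$ times its oscillation on the cylinder of radius $R$. Here $C$ and $\alpha\in\,]0,1[$ depend on the same quantities.

\begin{lemma}\label{l:holder}
\begin{enumerate}[(i)]
\item If $\|u\|_{L^\infty_T(L^\infty)}\le K$, then $[\rho(t)]_\beta\le C_K(1+t^{-\beta/2})$ for some $\beta=\beta(K)\in\,]0,1[$.
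\item For each $L>0$ there are $\alpha=\alpha(L)\in\,]0,1[$ and $C(L)$ such that, if $\|u\|_{L^\infty_T(L^2)}+\|\vrho_0\|_\infty\le L$, then
$$[\rho(t)]_\alpha\le C(L)\,t^{-\alpha/2}\|\vrho(t/2)\|_\infty\qquad(0<t\le T).$$
One can choose $\alpha(L)\to1$ as $L\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=\nabla^\perp\psi$. The equation for $\vrho$ has the form above, with $\mathsf A=\kappa\,{\rm Id}$ and with off-diagonal entries $\pm\psi$ in $\mathsf D$. The local energy identity holds because $u$ is bounded. By Poincar\'e's inequality,
$$\|\psi\|_{BMO(B(x,R))}\le C\min\{R\|u\|_\infty,\ \|u\|_2\}.$$
Taking $R^2=\min\{1,t\}$ gives (i), and taking $R^2=t/2$ gives the inequality in (ii). Pairs of points at distance at least $R$ are handled by the maximum principle.

It remains to show that any given $\alpha<1$ is allowed when $L$ is small. We write
$$\d_t\vrho-\kappa(1)\Delta\vrho=\Delta\phi-\div(u\vrho),\qquad\phi=a-\kappa(1)\vrho,$$
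and note that $[\phi]_\alpha\le CL[\rho]_\alpha$. If $h_j$ is the kernel of $\dot\Delta_j$, the condition $\div u=0$ gives
$$\dot\Delta_j\div(u\vrho)(x)=\int\nabla h_j(x-y)\cdot u(y)\,\bigl(\vrho(y)-\vrho(x)\bigr)\,dy .$$
By Cauchy--Schwarz, the $j$-th block of $\Delta\phi-\div(u\vrho)$ is therefore bounded by $CL2^{j(2-\alpha)}[\rho]_\alpha$. Set $Z=\sup_{t\le T}t^{\alpha/2}[\rho(t)]_\alpha$, which is finite. For $j\in\mathbb Z$, Duhamel's formula yields
\begin{align*}
2^{j\alpha}\|\dot\Delta_j\vrho(t)\|_\infty&\le C2^{j\alpha}e^{-c4^jt}\|\vrho_0\|_\infty+CLZ\int_0^t4^je^{-c4^j(t-\tau)}\tau^{-\alpha/2}\,d\tau\\
&\le Ct^{-\alpha/2}\bigl(\|\vrho_0\|_\infty+LZ\bigr).
\end{align*}
Hence $Z\le C(\alpha)(\|\vrho_0\|_\infty+LZ)$, and the last term is absorbed if $C(\alpha)L\le1/2$. We conclude by taking $t/2$ as initial time.
\end{proof}

\subsection{Linear parabolic estimates}

We need a counterpart of \cite[Proposition 4.1]{FL} whose constants do not grow with time. As there, we freeze the coefficient, but we do so directly in the Duhamel formula for each block.

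\begin{lemma}\label{l:block}
Let $\d_tf-\Delta(\kappa f)=g$, with $f\in L^1_T(L^\infty)\cap C([0,T];B^{-3})$ and $g\in L^1_T(B^{-3})$. For $\beta\in\,]0,1]$ and $j\ge0$,
\begin{equation}\label{block}
\|\Delta_jf(t)\|_\infty\le Ce^{-c4^jt}\|\Delta_jf_0\|_\infty+C\int_0^te^{-c4^j(t-\tau)}\bigl(4^jr_j+\|\Delta_jg\|_\infty\bigr)\,d\tau,
\end{equation}
where $r_j\le C2^{-j\beta}[\rho]_\beta\|f\|_\infty$. If $\beta=1$ and $\sigma\ge1$, then also
\begin{equation}\label{rj}
\sum_{j\ge0}2^{j\sigma}r_j\le C\bigl(\|W\|_\infty\|f\|_{B^{\sigma-1}}+\|W\|_{B^{\sigma-1}}\|f\|_\infty\bigr).
\end{equation}
Consequently, for $\sigma\ge1$,
\begin{multline}\label{maxreg}
\|f\|_{L^1_t(B^\sigma)}\le C\|f_0\|_{B^{\sigma-2}}+C\|g\|_{L^1_t(B^{\sigma-2})}\\
+C\int_0^t\Bigl(\|W\|_\infty\|f\|_{B^{\sigma-1}}+\bigl(1+\|W\|_{B^{\sigma-1}}\bigr)\|f\|_\infty\Bigr)d\tau .
\end{multline}
\end{lemma}

\begin{proof}
Fix $x_0$ and set $\kappa_0(t)=\kappa(\rho(t,x_0))$. Let $\widetilde\Delta_j$ be a smooth annular cut-off at frequency $2^j$ with $\widetilde\Delta_j\Delta_j=\Delta_j$. Then
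$$(\d_t-\kappa_0\Delta)\Delta_jf=\Delta\widetilde\Delta_j\bigl((\kappa-\kappa_0)\Delta_jf+[\Delta_j,\kappa]f\bigr)+\Delta_jg .$$
By scaling and integration by parts in frequency, the kernel $k$ of $e^{\theta\Delta}\widetilde\Delta_j$ satisfies
$$\int(1+2^j|y|)\bigl(|k(y)|+4^{-j}|\Delta k(y)|\bigr)\,dy\le Ce^{-c4^j\theta}.$$
We evaluate Duhamel's formula at $x_0$, with $\theta=\int_\tau^t\kappa_0\ge c(t-\tau)$, and use $|\kappa-\kappa_0|\le C[\rho]_\beta|x-x_0|^\beta$. Since $x_0$ is arbitrary, this gives \eqref{block} with
$$r_j=2^{-j\beta}[\rho]_\beta\|\Delta_jf\|_\infty+\|[\Delta_j,\kappa]f\|_\infty .$$
The first bound on $r_j$ follows from
$$[\Delta_j,\kappa]f(x)=\int h_j(x-y)\bigl(\kappa(y)-\kappa(x)\bigr)f(y)\,dy .$$
That bound suffices for the terms $j\le3$ of \eqref{rj}. For $j\ge4$ we split $\kappa=S_{j-3}\kappa+\sum_{l\ge j-3}\Delta_l\kappa$ and obtain
$$\|[\Delta_j,\kappa]f\|_\infty\le C2^{-j}\|\nabla\kappa\|_\infty\sum_{|l-j|\le2}\|\Delta_lf\|_\infty+C\|f\|_\infty\sum_{l\ge j-3}2^{-l}\|\Delta_l\nabla\kappa\|_\infty .$$
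Summation gives \eqref{rj}. For \eqref{maxreg}, integrate \eqref{block} in time, multiply by $2^{j\sigma}$, sum, and use $\|\Delta_{-1}f\|_\infty\le C\|f\|_\infty$.
\end{proof}

We also record some energy estimates on bounded time intervals.

\begin{lemma}\label{l:L2}
Assume $T\le T_1$ and $|u|+|W|\le K$ on $[0,T]\times\R^2$. Let $A\in C([0,T];L^2)\cap L^2_T(H^1)$ solve $\d_tA+u\cdot\nabla A-\kappa\Delta A=F$. Then, with $C'=C'(K,T_1)$,
\begin{align*}
\|A\|_{L^\infty_T(L^2)}+\|\nabla A\|_{L^2_T(L^2)}+\|t^{1/2}\nabla^2A\|_{L^2_T(L^2)}&\le C'\bigl(\|A_0\|_2+\|F\|_{L^2_T(L^2)}\bigr),\\
\|\nabla^2A\|_{L^1_T(L^2)}&\le C'\bigl(\|A_0\|_{B^{1/4}_{2,1}}+\|F\|_{L^2_T(L^2)}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
In divergence form the equation has the bounded drift $u+\nabla\kappa$. So it has a unique solution in this class, and we may compute on Friedrichs approximations. Testing with $A$ and $-t\Delta A$ gives the first estimate. Testing with $-\Delta A$ gives
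$$\|\nabla^2A\|_{L^2_T(L^2)}\le C'\bigl(\|A_0\|_{H^1}+\|F\|_{L^2_T(L^2)}\bigr),$$
which proves the second estimate when $A_0=0$. When $F=0$, H\"older's inequality and these two bounds give
$$\|\nabla^2A\|_{L^1_T(L^2)}\le C'\|t^{3/8}\nabla^2A\|_{L^2_T(L^2)}\le C'\|A_0\|_2^{3/4}\|A_0\|_{H^1}^{1/4}.$$
We apply this to each datum $\Delta_jA_0$ and sum.
\end{proof}

\subsection{Time-independent bounds for the density}

The following two quantities govern the rest of the paper:
\begin{equation}\label{defs}
\Omega(t)=1+\|\omega\|_{L^\infty_t(L^\infty)},\qquad\delta=\|\vrho_0\|_{B^s}+\int_0^T\|W\|_\infty\,dt .
\end{equation}

\begin{prop}\label{p:density}
Assume $\|u\|_{L^\infty_T(L^\infty)}\le K$ and $\|\vrho_0\|_{B^1}\le K$. Then, for $t\le T$,
\begin{align}
\|\vrho\|_{L^\infty_T(B^1)}&\le C\|\vrho_0\|_{B^1}+C_K\|\vrho_0\|_\infty,\label{d1}\\
\|W\|_{L^1_t(B^{1+s})}+\|z\|_{L^1_t(B^s)}&\le C_K\,\delta\,\Omega(t)^s,\label{d2}\\
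\|W\|_{L^2_t(B^1)}&\le C\|\vrho_0\|_{B^1}+C_K\bigl(\delta\,\Omega(t)\bigr)^{1/2}.\label{d3}
\end{align}
If moreover $\|u\|_{L^\infty_T(L^2)}+\|\vrho_0\|_\infty\le L$, then for $1\le q\le\infty$
\begin{equation}\label{d4}
\delta\le C(K,L)\Bigl(\|\vrho_0\|_{B^s}+\|\vrho_0\|_q\int_1^{1+T}t^{-1/q-\alpha(L)/2}\,dt\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The gradient solves $\d_tW-\Delta(\kappa W)=-\nabla(u\cdot W)$. By \eqref{block}, for $j\ge0$,
\begin{equation}\label{Wblock}
\|\Delta_jW(t)\|_\infty\le Ce^{-c4^jt}\|\Delta_jW_0\|_\infty+C\int_0^te^{-c4^j(t-\tau)}\bigl(2^{j(2-\beta)}[\rho]_\beta+2^jK\bigr)\|W\|_\infty\,d\tau .
\end{equation}

\emph{Step 1: a uniform H\"older bound.} Let $m(t)=\|W\|_{L^\infty_t(L^\infty)}$. We sum \eqref{Wblock} with $\beta=1$, using $\sum_j2^je^{-c4^j\tau}\le C\tau^{-1/2}$ and $\|\Delta_{-1}W\|_\infty\le CK$. This gives
$$m(t)\le CK+C\sqrt t\,\bigl(K+m(t)\bigr)m(t).$$
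By continuity, $m(t)\le2CK$ for $t\le cK^{-2}$. For later times we use Lemma \ref{l:holder}(i). Hence $[\rho]_\beta\le C_K$ on $[0,T]$, with $\beta=\beta(K)$.

\emph{Step 2: proof of \eqref{d1} and \eqref{d4}.} With this $\beta$ and $r\in\{1,\infty\}$, \eqref{Wblock} gives
$$\|\Delta_jW\|_{L^r_T(L^\infty)}\le C4^{-j/r}\|\Delta_jW_0\|_\infty+C_K2^{-j\beta}\|W\|_{L^r_T(L^\infty)}.$$
Choose $J=J(K)$ with $C_K\sum_{j\ge J}2^{-j\beta}\le1/2$. Summing over $j\ge J$ and absorbing, we find
$$\sum_j\|\Delta_jW\|_{L^r_T(L^\infty)}\le C\|W_0\|_{B^{-2/r}}+2\sum_{j<J}\|\Delta_jW\|_{L^r_T(L^\infty)}.$$
For $j<J$ and any $\alpha\in\,]0,1[$ we have $\|\Delta_jW\|_\infty\le C_K\min\{\|\vrho_0\|_\infty,[\rho]_\alpha\}$. The case $r=\infty$ now gives \eqref{d1}. The case $r=1$ gives
$$\int_0^T\|W\|_\infty\,dt\le C\|\vrho_0\|_\infty+C_K\int_0^T[\rho]_\alpha\,dt .$$
We apply Lemma \ref{l:holder}(ii), and bound $\|\vrho(t/2)\|_\infty$ by $\|\vrho_0\|_\infty$ for $t\le1$ and by \eqref{nash} for $t\ge1$. This proves \eqref{d4}.

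\emph{Step 3: proof of \eqref{d2}.} We now know that $\|W\|_\infty\le C_K$. By Lemma \ref{l:euler},
\begin{equation}\label{uW}
\|u\cdot W\|_{B^s}\le C_K\bigl(\|W\|_{B^s}+\Omega^s\|W\|_\infty\bigr).
\end{equation}
So \eqref{maxreg} with $\sigma=1+s$ gives
$$\|W\|_{L^1_t(B^{1+s})}\le C_K\,\delta\,\Omega(t)^s+C_K\|W\|_{L^1_t(B^s)}.$$
By \eqref{interp} and Young's inequality, the last term is at most $\frac12\|W\|_{L^1_t(B^{1+s})}+C_K\delta$. This proves the bound on $W$. The bound on $z=\Delta a-u\cdot W$ follows from it and \eqref{uW}.

\emph{Step 4: proof of \eqref{d3}.} By \eqref{rj} with $\sigma=1+s$ and \eqref{uW}, the source in \eqref{block} for $f=W$ is at most $C_K2^{j(1-s)}\Omega^s\|W\|_{B^s}$. Taking $L^2$ norms in time and summing, we get
$$\|W\|_{L^2_t(B^1)}\le C\|W_0\|_{B^0}+C_K\Omega(t)^s\|W\|_{L^2_t(B^s)}.$$
By \eqref{interp}, $\|W\|_{B^s}^2\le C\|W\|_\infty\|W\|_{B^{2s}}\le C_K\|W\|_{B^{1+s}}$. So the last term above is at most $C_K\delta^{1/2}\Omega(t)^{3s/2}$, and $3s/2\le1/2$.
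\end{proof}

\section{Proof of the main results}\label{s:proofs}

From now on $(\rho,u,\nabla\pi)\in E(T)$ solves the full system \eqref{system}. We write
$$D_t=\d_t+v\cdot\nabla,\qquad w=D_tu=\lambda(H-\nabla\pi).$$
The definition of $E(T)$ gives $z,w\in L^1_T(B^1)$ and $\nabla v,\d_tv\in L^1_T(L^\infty)$, which justifies the computations below.

The energy identity and the form of $H$ give
\begin{equation}\label{energy0}
\frac12\frac d{dt}\int\rho|u|^2=\int H\cdot u,\qquad\|H\|_2\le C\bigl(\|u\|_2+\|W\|_2\bigr)\|W\|_{B^1}.
\end{equation}
By Gronwall's lemma and \eqref{nash},
\begin{equation}\label{energy}
\|u\|_{L^\infty_T(L^2)}\le C\exp\bigl(C\|W\|_{L^1_T(B^1)}\bigr)\bigl(\|u_0\|_2+\|\vrho_0\|_2\|W\|_{L^2_T(B^1)}\bigr).
\end{equation}

The curl of $D_tv=-\lambda\nabla\Pi$ is $D_t\omega+\omega\,\div v=-\nabla\lambda\wedge\nabla\Pi$. Since $D_t\lambda=\lambda\,\div v$, the potential vorticity $\lambda\omega$ satisfies
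\begin{equation}\label{pv}
D_t(\lambda\omega)=-\lambda\nabla\lambda\wedge\nabla\Pi=\nabla\lambda\wedge D_tv .
\end{equation}
We have $D_tv=w+v\cdot\nabla\nabla b+\nabla(b'(\rho)z)$ and $\nabla\lambda\wedge\nabla\rho=0$. With $\Phi'=\lambda'b'$ and $\Phi(1)=0$, this gives
\begin{equation}\label{pv2}
D_t(\lambda\omega)=\nabla\lambda\wedge\bigl(w+v\cdot\nabla\nabla b\bigr)+\nabla\Phi(\rho)\wedge\nabla z .
\end{equation}

\subsection{The main a priori estimate}

\begin{prop}\label{p:main}
Let $1\le M\le K$, and let $\Omega$ and $\delta$ be given by \eqref{defs}. Assume
$$\|\vrho_0\|_{L^2\cap B^1}+\|u_0\|_2+\|\omega_0\|_\infty\le M,\qquad\|u\|_{L^\infty_T(L^2\cap L^\infty)}\le K,\qquad\delta\le K.$$
\begin{enumerate}[(i)]
\item One has $\Omega(T)+\|\vrho\|_{L^\infty_T(B^1)}+\|W\|_{L^1_T(B^{1+s})}+\|z\|_{L^1_T(B^1)}\le C_K$.
\item There is $\delta_0(K)\in\,]0,1]$ such that, if $\delta\le\delta_0(K)$, then
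$$\Omega(T)\le C_M,\qquad\|u\|_{L^\infty_T(L^2)}\le C_M\bigl(\|u_0\|_2+\|\vrho_0\|_2\bigr).$$
\item One has $\|u(t)\|_{B^1}\le C'e^{C't}$ on $[0,T]$, with $C'=C_K(1+\|u_0\|_{B^1})$.
\end{enumerate}
\end{prop}

The point of (ii) is that its bounds do not depend on $K$. For the proof we set $N=M+\|\vrho\|_{L^\infty_T(B^1)}$. By \eqref{d1},
\begin{equation}\label{N}
N\le CM+C_K\delta .
\end{equation}
In particular $C_N\le C_K$ and $\|v\|_\infty\le C_K$.

\subsubsection*{Step 1: the acceleration}

Let $p$ be the Euler pressure of Lemma \ref{l:euler}, and put $P=\pi-\rho p$. Then
\begin{equation}\label{wp}
w+\nabla p=\lambda\,(H-pW-\nabla P).
\end{equation}
Since $\div u=0$,
\begin{equation}\label{divw}
\div w=\d_iv^k\,\d_ku^i=-\Delta p+\div\bigl(u\cdot\nabla\nabla b-u\,\Delta b\bigr).
\end{equation}
Taking the divergence of \eqref{wp}, we obtain
$$\div(\lambda\nabla P)=\div G,\qquad G=\lambda(H-pW)-u\cdot\nabla\nabla b+u\,\Delta b .$$
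No derivative of $u$ appears in $G$. Lemma \ref{l:euler} and \eqref{energy0} give
\begin{align*}
\|H\|_{B^s}+\|pW\|_{B^s}+\|G\|_{B^s}&\le C_K\Omega^s\|W\|_{B^{1+s}},\\
\|G\|_2&\le C_K\Omega^s\|W\|_{B^1}+C\|W\|_2\|W\|_{B^1}.
\end{align*}
For the second term of $H$ we used $\|\nabla b\otimes\nabla a\|_{B^{1+s}}\le C\|W\|_\infty\|W\|_{B^{1+s}}$.

We have $\nabla p\in L^2$, because $u\cdot\nabla u\in L^2$. Thus $\nabla P\in L^2\cap L^\infty$ for almost every time, and Lemma \ref{l:ell} applies. With \eqref{wp} it gives
$$\|w+\nabla p\|_{B^s}\le C_K\Omega^s\|W\|_{B^{1+s}}+C_N\|W\|_2\|W\|_{B^1}.$$
We integrate in time, using \eqref{nash}, \eqref{d2} and \eqref{d3}. Since $2s=1/2$ and $\delta\le K$,
\begin{equation}\label{acc}
\|w+\nabla p\|_{L^1_t(B^s)}\le C_N+C_K\bigl(\delta\,\Omega(t)\bigr)^{1/2}.
\end{equation}
Let $Q(t)$ denote any expression of the form
$$Q(t)=C_N+C_K\bigl(\delta\,\Omega(t)\bigr)^{1/2}+C_K\int_0^t\|W\|_\infty\,\Omega\,d\tau .$$
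This form is preserved under multiplication by $C_N$. As $\|\nabla p\|_\infty\le C_K\Omega$, estimate \eqref{acc} yields
\begin{equation}\label{Ww}
\int_0^t\|W\|_\infty\|w\|_\infty\,d\tau\le Q(t).
\end{equation}

\subsubsection*{Step 2: the time derivative of the density}

Differentiating the density equation in time gives $\d_tz-\Delta(\kappa z)=g$, where $g=-u\cdot\nabla z-\d_tu\cdot W$. We substitute $\d_tu=w-v\cdot\nabla u$ and move the derivative off $u$:
$$g=\div\bigl((u\cdot W)\,v-zu\bigr)-(u\cdot W)\Delta b-u\cdot(v\cdot\nabla W)-w\cdot W .$$
We estimate the field under the divergence in $B^s$, and the other terms in $L^\infty$. This gives
$$\|g\|_{B^{-1}}\le C_K\Omega^s\bigl(\|W\|_{B^{1+s}}+\|z\|_{B^s}\bigr)+C\|W\|_\infty\|w\|_\infty .$$
By \eqref{uinf}, the initial value $z_0=\Delta a(\rho_0)-u_0\cdot W_0$ satisfies $\|z_0\|_{B^{-1}}\le CM^2$. We apply \eqref{maxreg} with $\sigma=1$; the integral there is at most $C_K\|z\|_{L^1_t(B^s)}$. By \eqref{d2} and \eqref{Ww},
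\begin{equation}\label{z}
\|z\|_{L^1_t(B^1)}\le Q(t).
\end{equation}

\subsubsection*{Step 3: the vorticity and the energy}

We integrate \eqref{pv2} along the flow of $v$:
$$\Omega(t)\le CM+C\int_0^t\|W\|_\infty\|w\|_\infty\,d\tau+C_K\|W\|_{L^1_t(B^1)}+C_N\|z\|_{L^1_t(B^1)}.$$
By \eqref{Ww}, \eqref{d2} and \eqref{z}, this means $\Omega(t)\le Q(t)$. Young's inequality absorbs the square root, and Gronwall's lemma gives
\begin{equation}\label{Omega}
\Omega(T)\le(C_N+C_K\delta)\,e^{C_K\delta}.
\end{equation}
Hence $\Omega(T)+Q(T)\le C_K$, and (i) follows from \eqref{d1}, \eqref{d2} and \eqref{z}.

Now let $\delta$ be small in terms of $K$. Then \eqref{N} gives $N\le CM$, so \eqref{Omega} gives $\Omega(T)\le C_M$. Moreover \eqref{d2} and \eqref{d3} give $\|W\|_{L^1_T(B^1)}\le1$ and $\|W\|_{L^2_T(B^1)}\le CM$. Inserting these bounds in \eqref{energy} proves (ii).

\subsubsection*{Step 4: the endpoint norm of the velocity}

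By (i), \eqref{acc} and Lemma \ref{l:euler},
$$\|\nabla\lambda\|_{L^\infty_T(B^0)\cap L^1_T(B^0)}+\|\nabla p\|_{L^\infty_T(B^s)}+\|w+\nabla p\|_{L^1_T(B^s)}+\|z\|_{L^1_T(B^1)}\le C_K .$$
The field $v\cdot\nabla\nabla b=u\cdot\nabla\nabla b+\frac12\nabla|\nabla b|^2$ is also bounded by $C_K$ in $L^1_T(B^s)$, and so is $\nabla^2b$. By \eqref{prod0}, the right-hand side of \eqref{pv2} is then bounded by $C_K$ in $L^1_T(B^0)$.

Again by \eqref{prod0}, the $B^0$ norms of $\omega$ and $\lambda\omega$ are comparable, up to a factor $C_K$. Since $\|u\|_{B^1}\le C(\|u\|_\infty+\|\omega\|_{B^0})$, Proposition \ref{p:transport} gives
$$\|u(t)\|_{B^1}\le C_K\bigl(1+\|u_0\|_{B^1}\bigr)\Bigl(1+\int_0^t\|u\|_{B^1}\,d\tau\Bigr).$$
Gronwall's lemma yields (iii). Proposition \ref{p:main} is proved.\qed

\subsection{Proof of the continuation criterion}

We prove Theorem \ref{th:cont}. Suppose that $T^*<+\infty$ and that $u$ is bounded on $[0,T^*[\,\times\R^2$. By \eqref{d1}, so is $W$. Hence $\delta$ stays bounded as $T\to T^*$.

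We first bound the energy. The function $a$ solves
\begin{equation}\label{eq:a}
\d_ta+u\cdot\nabla a-\kappa\Delta a=0,
\end{equation}
so Lemma \ref{l:L2} gives $\nabla^2a\in L^2([T^*/2,T^*[;L^2)$. We can write
\begin{equation}\label{Ha}
H=v\cdot\nabla\nabla a+\bigl(\lambda^2\kappa^{-1}|\nabla a|^2-\lambda\Delta a\bigr)\nabla a,\qquad v=u-\lambda\nabla a .
\end{equation}
Thus $H\in L^2([T^*/2,T^*[;L^2)$, and the energy identity \eqref{energy0} shows that $\|u\|_2$ is bounded.

Proposition \ref{p:main} now applies on every $[0,T]$ with $T<T^*$, with the same $K$. In what follows, all time norms are taken on $[0,T^*[$. We have
$$\vrho,\,u\in L^\infty(B^1),\qquad z\in L^1(B^1),\qquad W\in L^1(B^{1+s}),\qquad w\in L^1(B^s).$$
Estimate \eqref{maxreg} with $f=W$ and $\sigma=2$ gives $\vrho\in L^1(B^3)$, whence $H\in L^1(B^1\cap L^2)$. Since $\div(\lambda\nabla\pi)=\div(\lambda H-v\cdot\nabla u)$, we get $\nabla\pi\in L^1(L^2)$. By \eqref{divw},
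$$\Delta\pi=\div H-W\cdot w-\rho\bigl(\d_i\d_kb\,\d_ku^i-2\nabla u^1\wedge\nabla u^2\bigr),$$
which belongs to $L^1(B^0)$ by \eqref{prod0}. Hence $\nabla\pi$ and $w$ belong to $L^1(B^1)$. As $\nabla v\in L^1(B^0)$, the classical transport estimate \cite[Theorem 3.14]{BCD} for $D_tu=w$ gives $u\in\widetilde L^\infty(B^1)$.

Finally, $\d_tu\in L^1(L^2\cap L^\infty)$, $\d_t\vrho\in L^1(B^1)\cap L^2(H^{-1})$ and $\vrho\in L^2(H^1)$. Therefore $\vrho$ and $u$ extend to elements of $\widetilde C_{T^*}(B^1)\cap C([0,T^*];L^2)$. The solution belongs to $E(T^*)$, and its value at $T^*$ is admissible. Theorem \ref{th:FL} continues it beyond $T^*$, a contradiction.\qed

\subsection{Global existence and lower bounds for the lifespan}

We prove Theorems \ref{th:global} and \ref{th:life} together, with $\eps=\eps_0$ in the first one. We apply \eqref{scaling} with $\mu=\Lambda^{-1/2}$, which multiplies the lifespan by $\Lambda$. The new datum satisfies
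$$\|\omega_0\|_\infty\le1,\qquad\|\vrho_0\|_{B^1}\le C,\qquad\|u_0\|_2\le\cE,\qquad\|\vrho_0\|_q\le\eps\le1 .$$
Also $\|\vrho_0\|_2\le\cE$. This is assumed in Theorem \ref{th:life}. In Theorem \ref{th:global} it follows, for small $\eps$, from $\|\vrho_0\|_2^2\le C\|\vrho_0\|_q^q$. Since $\|\nabla\vrho_0\|_\infty\le C$, we have
\begin{equation}\label{small}
\|\vrho_0\|_\infty\le C\eps^{1/(1+2/q)}\le C\eps^{1/3},\qquad\|\vrho_0\|_{B^s}\le C\|\vrho_0\|_\infty^{3/4}\le C\eps^{1/4}.
\end{equation}

We can take $M=C(1+\cE)$ in Proposition \ref{p:main}. Let $C_0\ge1$ be the constant $C_M$ in part (ii), and define
$$L=5C_0\cE,\qquad\frac1{q_\cE}=1-\frac{\alpha(L)}2 .$$
Then $1<q_\cE<2$. As $\cE\to0$ the constant $C_0$ stays bounded, so $L\to0$ and $q_\cE\to2$.

Let $T<T^*$ be such that
\begin{equation}\label{boot}
\|\omega(t)\|_\infty\le2C_0,\qquad\|u(t)\|_2\le4C_0\cE\qquad\text{on }[0,T].
\end{equation}
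By \eqref{uinf}, $\|u\|_{L^\infty_T(L^2\cap L^\infty)}\le K$ for some $K=K(\cE)\ge M$. For small $\eps$, \eqref{small} gives $\|\vrho_0\|_\infty\le C_0\cE$. So \eqref{d4} applies:
$$\delta\le C(\cE)\Bigl(\eps^{1/4}+\eps\int_1^{1+T}t^{\nu-1}\,dt\Bigr),\qquad\nu=\frac1{q_\cE}-\frac1q .$$
If $q<q_\cE$, the integral is at most $1/|\nu|$, and we set $T_\eps=+\infty$. If $q>q_\cE$, it is at most $T^\nu/\nu$, and we set $T_\eps=c\,\eps^{-1/\nu}$. In both cases, for $\eps_0$ and $c$ small in terms of $q$ and $\cE$, we have $\delta\le\delta_0(K)$ whenever $T\le T_\eps$.

Proposition \ref{p:main}(ii) then improves both bounds in \eqref{boot} by a factor $2$. They are strict at $t=0$, so by continuity they hold on $[0,\min\{T^*,T_\eps\}[$. The velocity is bounded on this interval, and Theorem \ref{th:cont} gives $T^*\ge T_\eps$. When $T_\eps=+\infty$, parts (i) and (iii) of Proposition \ref{p:main} give \eqref{longtime}. Undoing the scaling completes both proofs.\qed

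\subsection{Global solutions with large density variations}

We prove Theorem \ref{th:open}. The integral in \eqref{d4} is bounded for $q=1$, whatever the value of $L$. Consequently, if
\begin{equation}\label{hypK}
\|(\vrho_0,u_0)\|_\cX\le K\qquad\text{and}\qquad\|u\|_{L^\infty_T(L^2\cap L^\infty)}\le K,
\end{equation}
then $\delta\le C_K$. Proposition \ref{p:main} applies with $C_K$ in place of $M$ and $K$. Together with \eqref{nash}, it gives
\begin{equation}\label{conclK}
\sup_{t\le T}\|(\vrho,u)(t)\|_\cX+\|W\|_{L^1_T(B^{1+s})}\le C_K,
\end{equation}
as well as the exponential bound on $\|u\|_{B^1}$. This proves (i).

\subsubsection*{Step 1: proof of (ii)}

The case $\rho_0\equiv1$ is contained in Theorem \ref{th:global}. For a rotation-invariant datum, uniqueness shows that the solution is rotation-invariant. The flux of $u$ and the circulation of $\nabla\Pi$ vanish on each circle centred at the origin. Hence $u$ is tangential, while $\nabla\Pi$ and $\nabla\rho$ are radial.

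By \eqref{pv}, $\lambda\omega$ is then transported, so $\omega$ is uniformly bounded. Moreover $u\cdot\nabla\rho=0$, so Proposition \ref{p:density} applies with zero drift. By \eqref{d4} with $q=1$, \eqref{d2} and \eqref{d3}, $W$ is bounded in $L^1_T(B^1)\cap L^2_T(B^1)$ independently of $T$. Now \eqref{energy} and \eqref{uinf} bound $u$ in $L^2\cap L^\infty$, uniformly in time. Theorem \ref{th:cont} gives $T^*=+\infty$.

\subsubsection*{Step 2: reduction of (iii) to a bounded time interval}

Bars refer to the solution with datum $(\bar\rho_0,\bar u_0)$. Choose $K\ge M$ such that
$$\|(\bar\vrho_0,\bar u_0)\|_\cX\le K,\qquad\|\bar u\|_{L^\infty(\R^+;L^2\cap L^\infty)}\le K-1 .$$
Suppose that the perturbed solution satisfies \eqref{hypK}. By \eqref{conclK}, its value at time $T$ satisfies \eqref{Lambda} with some $\Lambda=\Lambda(K)$. Fix $q\in\,]1,q_K[$. By \eqref{nash}, $\|\vrho(T)\|_q\le CKT^{1/q-1}$. So there is $T_1=T_1(K)$ such that, if \eqref{hypK} holds with $T=T_1$, then Theorem \ref{th:global} applies from time $T_1$ on, with $\cE=K$. In that case the datum belongs to $\cG$.

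It remains to show that, for small $\eta$, one has $T^*>T_1$ and \eqref{hypK} holds with $T=T_1$.

\subsubsection*{Step 3: stability on $[0,T_1]$}

Let $T\le T_1$ and $T<T^*$ be such that \eqref{hypK} holds, and let $\eta\le1$. In this step, $C'$ depends only on $K$, $T_1$ and the barred solution. Set
$$A=a-\bar a,\qquad U=u-\bar u,\qquad m=1+\|\nabla^2\bar a\|_\infty\in L^2(0,T_1).$$
By \eqref{eq:a} and \eqref{system},
\begin{align*}
\d_tA+u\cdot\nabla A-\kappa\Delta A&=-U\cdot\nabla\bar a+(\kappa-\bar\kappa)\Delta\bar a,\\
\rho\,D_tU+\nabla(\pi-\bar\pi)&=H-\bar H-(\rho-\bar\rho)\bar w-\rho\,(v-\bar v)\cdot\nabla\bar u .
\end{align*}
We have $|\rho-\bar\rho|\le C|A|$. By \eqref{Ha} and \eqref{conclK},
\begin{gather*}
|v-\bar v|\le C'\bigl(|U|+|A|+|\nabla A|\bigr),\\
|H-\bar H|\le C'|\nabla^2A|+C'm\bigl(|U|+|A|+|\nabla A|\bigr).
\end{gather*}

The datum $A_0$ is bounded in $L^1\cap W^{1,\infty}$. Hence
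$$\|\Delta_jA_0\|_2\le C'\min\{\eta,\,2^{-j/2}\}\le C'\eta^{1/4}2^{-3j/8},$$
and $\|A_0\|_{B^{1/4}_{2,1}}\le C'\eta^{1/4}$. Define
$$Y_1(t)=\|A\|_{L^\infty_t(L^2)}+\|\nabla A\|_{L^2_t(L^2)}+\|\nabla^2A\|_{L^1_t(L^2)},\qquad Y(t)=Y_1(t)+\|U\|_{L^\infty_t(L^2)}.$$
Lemma \ref{l:L2} shows that $Y_1$ is finite and that
$$Y_1(t)\le C'\eta^{1/4}+C'\|mY\|_{L^2(0,t)}.$$
On $[0,T_1]$ we have $\bar w\in L^1(L^\infty)$ and $\nabla\bar u\in L^\infty(L^\infty)$. The energy estimate for $U$ therefore gives
$$\|U(t)\|_2\le C'\eta+C'Y_1(t)+C'\int_0^tmY\,d\tau .$$
Together these yield $Y(t)^2\le C'\eta^{1/2}+C'\int_0^tm^2Y^2\,d\tau$, so $Y(T)\le C'\eta^{1/4}$.

Both vorticities are bounded by \eqref{conclK}. Applying \eqref{uinf} to $U$, we get $\|U\|_{L^\infty_T(L^2\cap L^\infty)}\le C'\eta^{1/8}$. For small $\eta$ it follows that
$$\|u(t)\|_{L^2\cap L^\infty}\le K-1/2\qquad\text{on }[0,T].$$
At $t=0$ this bound follows directly from \eqref{uinf} and the hypotheses. By continuity it holds for all $t\le T_1$ with $t<T^*$, and Theorem \ref{th:cont} gives $T^*>T_1$. In view of Step 2, Theorem \ref{th:open} is proved.\qed

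\end{document}
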